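\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\title[Unirationality of moduli of elliptic K3 surfaces]{A short proof of the unirationality of some moduli spaces of elliptic K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, without computer calculations, that K3 surfaces polarized by $U\oplus\langle-2k\rangle$ have a unirational moduli space if $k\le 74$ and $k\notin\{67,71,72\}$, or if $k\in\{79,81,89,94,97\}$. This contains the theorem of Fortuna, Hoff and Mezzedimi and adds fifteen values of $k$. All the values up to $74$ come from one construction: an anticanonical surface through a curve of genus at most three in a $\PP^2$-bundle over $\PP^1$.
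\end{abstract}

\maketitle

\section{Introduction}

Moduli spaces of polarized complex K3 surfaces are unirational in low genus, see for instance \cite{Muk88,FV19}, and of general type in high genus \cite{GHS07}. Elliptic K3 surfaces of Picard rank three behave in the same way. Their N\'eron--Severi lattices have the form $L_{2k}=U\oplus\langle-2k\rangle$ with $k\ge1$, where the hyperbolic plane $U$ is spanned by a fiber and a section. We write $\cM_{2k}$ for the $17$-dimensional moduli space of $L_{2k}$-polarized K3 surfaces.

Fortuna and Mezzedimi \cite{FM20} proved that $\cM_{2k}$ is of general type for $k\ge220$, and that it is unirational for $k\le10$ and for nineteen further values. Fortuna, Hoff and Mezzedimi \cite[Theorems 1.1 and 1.2]{FHM20} enlarged the unirational range to all $k\le 50$ other than $11,35,42,48$, together with
\[
52,\ 53,\ 54,\ 59,\ 60,\ 61,\ 62,\ 64,\ 68,\ 69,\ 73,\ 79,\ 81,\ 94,\ 97.
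\]
They use smooth and nodal complete intersections in $\PP^3$, $\PP^4$ and $\PP^5$. For each $k$ their argument needs an example computed in \emph{Macaulay2}, a dimension count, and a check that a lattice embedding is primitive. We give a proof which needs none of these, and which yields more.

\begin{theorem}\label{thm:main}
Suppose that $1\le k\le74$ and $k\notin\{67,71,72\}$, or that $k\in\{79,81,89,94,97\}$. Then $\cM_{2k}$ is unirational.
\end{theorem}

The values not covered by \cite{FM20,FHM20} are
\[
11,\ 35,\ 42,\ 48,\ 51,\ 55,\ 56,\ 57,\ 58,\ 63,\ 65,\ 66,\ 70,\ 74,\ 89.
\]

The proof starts from a surface $X$ with $\NS(X)\cong L_{2k}$ and places it in a family with rational base. Embedding the fibers as plane cubics makes $X$ an anticanonical divisor in a $\PP^2$-bundle $Y$ over $\PP^1$. The ambient space then supplies two generators of $\NS(X)$, and a single curve $C$ supplies the third. We must show that $C$ imposes independent conditions on $|-K_Y|$, which follows from the vanishing of one cohomology group on $X$. The necessary control over linear systems comes from the elementary identity \eqref{eq:identity}. The five values above $74$ are handled by the same two lemmas and the same criterion, with a pair of rational curves in $\PP^3$ or $\PP^5$.

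Several ingredients come from earlier work. The incidence variety of curves and surfaces is the classical one, used also in \cite{FHM20}. The pairs of rational curves for $k=79,81,94$ are those of \cite[Table 1]{FHM20}. The pair for $k=97$ is obtained from theirs by replacing one curve with its residual in a quadric section. Models of K3 surfaces in scrolls go back to Saint-Donat \cite{SD74}, are studied in \cite{JK04}, and are applied to unirationality in Picard rank two in \cite{HS21}. Producing smooth curves from a prescribed Picard lattice is the method of Mori \cite{Mor84} and Knutsen \cite{Knu02}. Our contribution is the uniform choice of the curve in the scroll, together with Lemma~\ref{lem:systems}, which takes the place of the computer.

Section~\ref{sec:strategy} contains the unirationality criterion and the lemma on linear systems. In Section~\ref{sec:data} we write down the divisor classes to which they apply and deduce Theorem~\ref{thm:main}.

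\section{General strategy}\label{sec:strategy}

We work over $\CC$. Let $T$ be the orthogonal complement of $L_{2k}$ in the K3 lattice. As in \cite{FHM20}, the space $\cM_{2k}$ is the quotient $\widetilde{\mathrm O}^+(T)\backslash\Omega_T$ of the period domain by the stable orthogonal group. It is an irreducible quasi-projective variety. We use two standard facts, see \cite[\S3]{Dol96} and \cite[Chapters 6 and 7]{Huy16}.
\begin{enumerate}[(P1)]
\item Every point of $\cM_{2k}$ is the period of a K3 surface $X$ with a primitive embedding $j\colon L_{2k}\to\NS(X)$. Outside countably many divisors, $j$ is an isomorphism.
\item A smooth projective family of K3 surfaces over a smooth variety $I$, with a locally constant family of such embeddings, has a period map $I\to\cM_{2k}$. This map is algebraic by Borel's theorem \cite{Bor72}.
\end{enumerate}

\subsection{The construction}\label{sub:construction}

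We consider a variety $Y$ of dimension $c+2$, a divisor class $A$ with $cA=-K_Y$, and a curve $C\subset Y$, of one of the following two kinds.

\smallskip\noindent
\textbf{Case 1.} $Y$ is the bundle of rank one quotients of $V=\cO(a_1)\oplus\cO(a_2)\oplus\cO(a_3)$ over $\PP^1$, and $A=-K_Y$. Let $E$ be the class of a fiber, $H$ the tautological class, and $H_i=H-a_iE$. The curve $C$ is smooth and connected of genus $g\le3$, and is not hyperelliptic if $g=3$. If $g>0$, we also require
\begin{equation}\label{eq:nonspecial}
H^1(\cO_C(D))=0\qquad\text{for } D=E,H_1,H_2,H_3.
\end{equation}
The \emph{type} of $C$ is $(g,\,E\cdot C,\,H\cdot C)$.

\smallskip\noindent
\textbf{Case 2.} $Y=\PP^n$ with hyperplane class $H$, and $(n,A)$ is $(3,4H)$ or $(5,2H)$. The curve $C$ is the union of two distinct smooth rational curves $\Gamma_1,\Gamma_2$ of degrees $\gamma_1,\gamma_2$, which meet in a scheme of length $m\le\gamma_1+1$. The \emph{type} of $C$ is $(\gamma_1,\gamma_2,m)$.

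\smallskip
We call such curves \emph{admissible}.

\begin{definition}\label{def:model}
A \emph{good model} of a K3 surface $X$ is an embedding $X\subset Y$ as a complete intersection of $c$ members of $|A|$, together with an admissible curve $C\subset X$, such that
\begin{enumerate}[(i)]
\item $\NS(X)$ is generated by the image of $\Pic(Y)$ and the components of $C$;
\item the restriction $H^0(\cO_Y(A))\to H^0(\cO_C(A))$ is surjective.
\end{enumerate}
\end{definition}

The map $H^0(\cO_Y(A))\to H^0(\cO_X(A))$ is always surjective. For $c=1$ this holds because $H^1(\cO_Y)=0$, and for $Y=\PP^5$ because smooth complete intersections are projectively normal. Hence (ii) follows from
\begin{equation}\label{eq:vanishing}
H^1(\cO_X(A-C))=0.
\end{equation}

\subsection{Unirationality}

We parametrize first the curves, and then the surfaces through them.

\begin{lemma}\label{lem:curves}
Fix $Y$ and the type of an admissible curve in $Y$. There is a flat family of curves $C_b\subset Y$ over a smooth rational variety $B$ in which every admissible curve of this type occurs. In Case 1 the family is smooth, and in Case 2 it is the union of two smooth families.
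\end{lemma}

\begin{proof}
\emph{Case 1.} Let the type be $(g,r,d)$. According as $g=0,1,2,3$, an admissible curve is isomorphic to a line in $\PP^2$, a plane cubic, a curve of bidegree $(2,3)$ in $\PP^1\times\PP^1$, or a plane quartic. Let $\Sigma$ be the ambient surface. Let $S$ be the smooth irreducible variety of tuples $(C,p_0,\dots,p_{2g})$, where $C\subset\Sigma$ is a smooth member of this linear system and $p_i\in C$. We have $C^2=1,9,12,16$ respectively, so $C^2-(2g+1)>2g-2$. As $H^1(\cO_\Sigma)=0$, any $2g+1$ distinct points of $C$ impose independent conditions on $|C|$. Thus $S$ is birational to a projective bundle over $\Sigma^{2g+1}$, and is rational.

On the curves of this family consider the line bundles
\[
\mathcal E=\cO_C\bigl(p_1+\dots+p_g+(r-g)p_0\bigr),\qquad
\mathcal H=\cO_C\bigl(p_{g+1}+\dots+p_{2g}+(d-g)p_0\bigr).
\]
Every pair of line bundles of degrees $r,d$ arises in this way, because a line bundle of degree $g$ has a nonzero section. A morphism $C\to Y$ pulling back $E,H$ to $\mathcal E,\mathcal H$ is given by two sections of $\mathcal E$ without common zero, and by three sections without common zero, one of each $\mathcal H\otimes\mathcal E^{-a_i}$. If $g>0$, shrink $S$ to the open set where these four line bundles have no $H^1$. Their spaces of sections now have constant dimension, as is automatic for $g=0$. The choices of five sections therefore form a vector bundle over $S$. Take for $B$ the open subset on which they define an embedding.

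\emph{Case 2.} Consider the affine space of the following data:
\begin{itemize}
\item a monic polynomial $p\in\CC[t]$ of degree $m$, and $\varphi,v\in\CC[t]$ of degree less than $m$;
\item vectors $f_2,h\in\CC[t]^{n+1}$ of degrees at most $\gamma_2$ and $\gamma_1-m$ respectively, with $h=0$ if $m=\gamma_1+1$.
\end{itemize}
Let $\rho$ be the remainder of $v\cdot(f_2\circ\varphi)$ modulo $p$, and put $f_1=\rho+ph$. As $h$ varies, $f_1$ runs through all vectors of degree at most $\gamma_1$ satisfying
\begin{equation}\label{eq:glue}
f_1\equiv v\cdot(f_2\circ\varphi)\pmod p.
\end{equation}
Let $B$ be the open set where $f_1,f_2$ define embeddings $\PP^1\to\PP^n$ of degrees $\gamma_1,\gamma_2$ whose images $\Gamma_1,\Gamma_2$ meet in a finite scheme of length at most $m$. By \eqref{eq:glue} this scheme contains $f_1(\{p=0\})$, so its length is exactly $m$. The intersections are thus flat over $B$. So are the unions, by the exact sequence
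\[
0\to\cO_{\Gamma_1\cup\Gamma_2}\to\cO_{\Gamma_1}\oplus\cO_{\Gamma_2}\to\cO_{\Gamma_1\cap\Gamma_2}\to0.
\]
Conversely, given an admissible curve, choose parametrizations $f_i$ of $\Gamma_i$ such that $f_i(\infty)$ does not lie on $Z=\Gamma_1\cap\Gamma_2$. Let $p$ be the equation of $Z$ in $\Gamma_1$, and let $\varphi\in\CC[t]/(p)$ describe the inclusion $Z\to\Gamma_2$. Then $f_1$ and $f_2\circ\varphi$ define the same map $Z\to\PP^n$. Hence \eqref{eq:glue} holds for some $v$, and the curve occurs in our family.
\end{proof}

\begin{proposition}\label{prop:criterion}
If every K3 surface $X$ with $\NS(X)\cong L_{2k}$ has a good model, then $\cM_{2k}$ is unirational.
\end{proposition}

\begin{proof}
Let $j\colon L_{2k}\to\NS(X)$ be an isomorphism and let $C\subset X\subset Y$ be a good model. Take $B$ as in Lemma~\ref{lem:curves}, with $C=C_{b_0}$. By semicontinuity and (ii), for $b$ near $b_0$ we have
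\[
h^0(\cI_{C_b}(A))\ge h^0(\cO_Y(A))-h^0(\cO_{C_b}(A))\ge h^0(\cO_Y(A))-h^0(\cO_{C}(A))=h^0(\cI_C(A)).
\]
So $b_0$ lies in the open set $B^\circ\subset B$ where $h^0(\cI_{C_b}(A))$ is minimal. By Grauert's theorem the spaces $H^0(\cI_{C_b}(A))^{\oplus c}$ form a vector bundle over $B^\circ$. Let $I$ be the open subset of its total space where the $c$ equations cut out a smooth surface. Then $I$ is a smooth rational variety. It carries a smooth projective family with $X$ as one fiber, so all fibers are K3 surfaces.

The classes coming from $\Pic(Y)$ and from the components of $C$ extend to line bundles on this family. By (i), $j$ extends to a locally constant family of embeddings of $L_{2k}$ in the N\'eron--Severi groups of the fibers. They are primitive in integral cohomology because $j$ is. By (P2), the period of $(X,j)$ lies in the image of a morphism $I\to\cM_{2k}$.

Only countably many morphisms arise as $(X,j)$ varies. Indeed, $I$ depends only on $Y$ and the type of $C$, and a locally constant family of embeddings is determined by its value on one fixed fiber. By (P1), their images and countably many divisors cover $\cM_{2k}$. An irreducible complex variety is not a countable union of proper closed subsets, so one of the morphisms is dominant.
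\end{proof}

\subsection{Linear systems}\label{sub:systems}

We need the following results of Saint-Donat \cite{SD74}. They are collected in \cite[\S2 and \S6]{Knu02}.

\begin{theorem}[Saint-Donat]\label{thm:SD}
Let $D$ be a primitive nef class on a K3 surface. Let $\mu$ be the least positive value of $D\cdot F$ on classes $F$ with $F^2=0$, or $\infty$ if there is none.
\begin{enumerate}[\rm(a)]
\item If $D^2=0$, or if $D^2>0$ and $\mu\ge2$, then $|D|$ contains a smooth connected curve.
\item If $D^2\ge4$, $\mu\ge3$ and no class of square $-2$ is orthogonal to $D$, then $D$ is very ample. If moreover $D^2=8$ and $\mu\ge4$, the image is a complete intersection of three quadrics in $\PP^5$.
\end{enumerate}
\end{theorem}

From now on $X$ is a K3 surface with $\NS(X)\cong L_{2k}$. We identify $\NS(X)$ with $\ZZ^3$ so that
\[
(x,y,z)\cdot(r,s,w)=xs+yr-2kzw,
\]
and we put $q(D)=D^2/2$. Thus $q(x,y,z)=xy-kz^2$ and $\chi(\cO_X(D))=q(D)+2$. After a change of sign and reflections in $(-2)$-classes, the primitive isotropic class $E=(0,1,0)$ is nef. It is then the fiber class of a genus one fibration $\pi\colon X\to\PP^1$, see \cite[Chapters 2 and 8]{Huy16}.

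The first coordinate of a class is its degree on the fibers. By Riemann--Roch, a class with $x>0$ and $q\ge-1$ is therefore effective. If $k\ge2$, no class $(0,y,z)$ has square $-2$, so all fibers of $\pi$ are integral.

For rational vectors $D=(x,y,z)$ and $R=(r,s,w)$, expanding both sides gives
\begin{equation}\label{eq:identity}
xr\,(D\cdot R)=r^2q(D)+x^2q(R)+k\delta^2,\qquad\text{where }\delta=rz-xw.
\end{equation}

\begin{lemma}\label{lem:systems}
Let $k\ge2$, and let $D=(x,y,z)$ satisfy $\gcd(x,z)=1$ and $1\le x\le\sqrt k$. Put $q=q(D)$.
\begin{enumerate}[\rm(a)]
\item If $q\le-2$, then $D$ is not effective.
\item If $q=-1$, or if $q\ge0$ and $x\ge2$, then $|D|$ contains a smooth connected curve of genus $q+1$.
\item We have $H^1(\cO_X(D))=0$ in the cases listed in {\rm(b)}, and also if $q=-2$.
\item Let $x\ge4$. If $q=2$, then $|D|$ embeds $X$ as a quartic in $\PP^3$. If $q=4$, it embeds $X$ as a complete intersection of three quadrics in $\PP^5$.
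\end{enumerate}
\end{lemma}

\begin{proof}
Put $W=D-\frac qxE$, so that $W^2=0$ and $W\cdot D=q$. Suppose that $R=(r,s,w)$ is an irreducible component of a member of $|D|$ and that $W\cdot R<0$. We claim that
\begin{equation}\label{eq:claim}
R^2=-2,\qquad D=R+tE\ \text{ with } t\ge0,\qquad q=tx-1.
\end{equation}
Since $W\cdot E=x>0$, the curve $R$ is not a fiber, so $1\le r\le x$. By \eqref{eq:identity} we have $x^2q(R)+k\delta^2<0$. As $q(R)\ge-1$ and $k\ge x^2$, this forces $q(R)=-1$ and $\delta=0$. Then $x$ divides $r$, so $r=x$. The effective class $D-R$ is thus a sum of fibers, and \eqref{eq:claim} follows.

If $q<0$ and $D$ is effective, such a component exists because $W\cdot D<0$. Then \eqref{eq:claim} gives $t=0$ and $D=R$. This proves (a), and (b) for $q=-1$.

Now let $q\ge0$ and $x\ge2$. An irreducible curve $R$ with $D\cdot R<0$ would be a component of a member of $|D|$, with $W\cdot R\le D\cdot R<0$. Then \eqref{eq:claim} would give $t\ge1$ and $D\cdot R=tx-2\ge0$. Hence $D$ is nef. We next show that
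\begin{equation}\label{eq:mu}
\mu\ge\min\{x,\,2\sqrt q\}.
\end{equation}
Let $F=(r,s,w)$ have $F^2=0$ and $D\cdot F>0$. It is effective, so $r\ge0$. There are three possibilities.
\begin{itemize}
\item If $r=0$, then $F=sE$ and $x$ divides $D\cdot F$.
\item If $r>0$ and $\delta=0$, then $F=lD+tE$ with integers $l>0$ and $t$. From $0=F^2=l(D\cdot F+tx)$ we see again that $x$ divides $D\cdot F$.
\item If $r>0$ and $\delta\ne0$, then \eqref{eq:identity} gives $xr\,(D\cdot F)\ge qr^2+x^2\ge2xr\sqrt q$.
\end{itemize}
This proves \eqref{eq:mu}, and Theorem~\ref{thm:SD}(a) completes the proof of (b).

If $|D|$ contains a smooth connected curve, then $H^1(\cO_X(-D))=0$, and $H^1(\cO_X(D))=0$ by duality. If $q=-2$, then $\chi(\cO_X(D))=0$ and neither $D$ nor $-D$ is effective. This proves (c).

In (d), the bound \eqref{eq:mu} gives $\mu\ge3$ for $q=2$ and $\mu\ge4$ for $q=4$. A class $R=(r,s,w)$ of square $-2$ has $r\neq0$, and we may assume $r>0$. Then $xr\,(D\cdot R)=qr^2-x^2+k\delta^2$ is positive, since either $\delta\ne0$ or $r\ge x$. So Theorem~\ref{thm:SD}(b) applies.
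\end{proof}

\section{Numerical data}\label{sec:data}

By Proposition~\ref{prop:criterion}, Theorem~\ref{thm:main} follows from Propositions~\ref{prop:scroll} and~\ref{prop:pairs} below.

\subsection{Case 1: One smooth curve in a scroll}

\begin{proposition}\label{prop:scroll}
If $k\le74$ and $k\notin\{67,71,72\}$, then $X$ has a good model.
\end{proposition}

\begin{proof}
We assume $k\ge2$ until the last step.

\smallskip\noindent
\emph{Step 1: the scroll.} The class $H=(3,0,1)$ has degree $3$ on the fibers of $\pi$. These are integral, so $H$ embeds each of them as a plane cubic. Hence $V=\pi_*\cO_X(H)=\bigoplus_{i=1}^3\cO(a_i)$ gives an embedding $X\subset Y=\PP(V)$, under which the classes $E,H$ on $Y$ restrict to $E,H$ on $X$. In particular $\Pic(Y)\to\Pic(X)$ is injective, and adjunction shows that $X\in|A|$ with $A=-K_Y$. Since $\deg V+3=\chi(\cO_X(H))=2-k$, on $X$ we have
\[
A=3H+(2-\deg V)E=(9,\,k+3,\,3).
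\]
Our curve will have class $C=(r,s,w)$ with $(r,w)$ equal to $(1,0)$, $(4,1)$ or $(5,2)$. Then $r-3w=\pm1$, so $E,H,C$ form a basis of $\NS(X)$. This is condition (i) of Definition~\ref{def:model}. It remains to choose $C$ admissible and satisfying (ii).

\smallskip\noindent
\emph{Step 2: $2\le k\le24$.} Take $C=(1,-1,0)$. It is a smooth rational curve by Lemma~\ref{lem:systems}(b), hence admissible. For $k\le5$ we have $A\cdot C=k-6<0$, and (ii) is trivial.

For $6\le k\le24$, the class $A-C=(8,k+4,3)$ has $q=32-k>0$ and is effective. For a $(-2)$-curve $R=(r,s,w)$ we have $r\ge1$, and \eqref{eq:identity} reads
\[
8r\,(A-C)\cdot R=(32-k)r^2+k(3r-8w)^2-64.
\]
The first two terms on the right add up to at least $32+8k$ if $r=1$, at least $128$ if $r=2$, and at least $72$ if $r\ge3$. So $A-C$ is nef and big, and \eqref{eq:vanishing} holds by the Kawamata--Viehweg theorem.

\smallskip\noindent
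\emph{Step 3: $k\ge25$.} For an integer $u$, write $A=P+Q$ with
\[
P=(4,\,u,\,1),\qquad Q=(5,\,k+3-u,\,2).
\]
Lemma~\ref{lem:systems} applies to both classes, and
\[
q(P)=4u-k,\qquad 5q(P)+4q(Q)=60-k.
\]
We choose $u$ and $C\in\{P,Q\}$ so that
\begin{equation}\label{eq:choice}
-1\le q(C)\le2,\qquad q(A-C)\ge-2.
\end{equation}
If $k=62,66,70,74$, take $u=(k-2)/4$ and $C=Q$. Then $q(P)=-2$ and $q(Q)=2,1,0,-1$ respectively. Otherwise take $C=P$, with $u$ chosen so that $q(P)=-1,0,1,2$ according as $k\equiv1,0,3,2\pmod4$. The condition $q(Q)\ge-2$ then reads $k\le73,68,63,58$ respectively. It holds for all remaining $k$ in the statement.

By \eqref{eq:choice} and Lemma~\ref{lem:systems}(b),(c), we can take $C$ to be a smooth connected curve of genus $g\le3$, and \eqref{eq:vanishing} holds. If $g=3$, then $C$ is a plane quartic by Lemma~\ref{lem:systems}(d).

We are left with \eqref{eq:nonspecial}. The class $H_i=(3,-a_i,1)$ is effective, since $H^0(V(-a_i))\ne0$. By Lemma~\ref{lem:systems}(a),(c), we get $-a_i\ge(k-1)/3$ and $H^1(\cO_X(H_i))=0$. Also $H^1(\cO_X(E))=0$. So for $D\in\{E,H_1,H_2,H_3\}$ the group $H^1(\cO_C(D))$ injects into
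\[
H^2(\cO_X(D-C))=H^0(\cO_X(C-D))^\vee.
\]
The first and last coordinates of $C-D$ are $(4,1)$, $(5,2)$, $(1,0)$ or $(2,1)$. By Lemma~\ref{lem:systems}(a) it therefore suffices to show that $q(C-D)<-1$. For $D=E$ we have $q(C-E)=q(C)-r\le-2$. For $D=H_i$ we use $q(C)\le2$, that is, $s\le(kw^2+2)/r$:
\begin{align*}
q(C-H_i)&=s+a_i\le\frac{k+2}4-\frac{k-1}3=\frac{10-k}{12}&&\text{if }C=P,\\
q(C-H_i)&=2(s+a_i)-k\le\frac{8k+4}5-\frac{2k-2}3-k=\frac{22-k}{15}&&\text{if }C=Q.
\end{align*}
Both bounds are less than $-1$, as $k\ge25$ in the first line and $k\ge62$ in the second.

\smallskip\noindent
\emph{Step 4: $k=1$.} The effective class $(1,-1,0)$ has degree one on the fibers, so $\pi$ has a section $C$. Since $\langle E,C\rangle^\perp\cong\langle-2\rangle$, there is exactly one reducible fiber. It consists of two smooth rational curves $\Theta$ and $E-\Theta$, where $\Theta\cdot C=0$. Choose the coordinates anew so that $E=(0,1,0)$, $C=(1,-1,0)$ and $\Theta=(0,0,-1)$. Then $H=(3,0,1)$ has degrees $2$ and $1$ on the two components, and embeds this fiber in $\PP^2$ as a conic and a line. So Step 1 is still valid, and (ii) holds because $A\cdot C=-5$.
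\end{proof}

\begin{example}
Let $k\ge11$ and $k\equiv2\pmod3$. The three integers $-a_i$ are at least $(k-1)/3$ and add up to $k+1$, so they are equal. Thus $X$ is a surface of bidegree $(2,3)$ in $Y=\PP^1\times\PP^2$. For $k=11$ the curve $C$ is the graph of a linear embedding $\PP^1\to\PP^2$. For $k=74$ it is a rational curve with $E\cdot C=5$ and $H_i\cdot C=6$. Such curves depend on $28$ parameters and impose $29$ conditions on the $30$ forms of bidegree $(2,3)$. As a check, the resulting number of moduli is $28-\dim\operatorname{Aut}(Y)=17$.
\end{example}

\subsection{Case 2: Two smooth rational curves}

\begin{proposition}\label{prop:pairs}
If $k\in\{79,81,89,94,97\}$, then $X$ has a good model.
\end{proposition}

\begin{proof}
We use the following classes, with $A=2H$ for $n=5$ and $A=4H$ for $n=3$.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
k&n&H&\Gamma_1&\Gamma_2&A-\Gamma_1-\Gamma_2&(\gamma_1,\gamma_2,m)\\ \hline\hline
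79&5&(5,64,2)&(3,26,1)&(5,63,2)&(2,39,1)&(6,3,3)\\ \hline
81&5&(5,17,1)&(4,20,1)&(5,16,1)&(1,-2,0)&(6,3,2)\\ \hline
89&5&(5,72,2)&(2,44,1)&(5,71,2)&(3,29,1)&(8,3,6)\\ \hline
94&5&(5,76,2)&(3,31,1)&(5,75,2)&(2,46,1)&(7,3,4)\\ \hline
97&3&(7,125,3)&(16,297,7)&(12,202,5)&(0,1,0)&(5,4,6)\\ \hline
\end{array}
\]
In each row $q(H)=n-1$ and $q(\Gamma_1)=q(\Gamma_2)=-1$. The last column lists $\gamma_i=H\cdot\Gamma_i$ and $m=\Gamma_1\cdot\Gamma_2$, and shows that $m\le\gamma_1+1$. The classes $E,H,\Gamma_1$ form a basis of $\ZZ^3$, and $E$ equals $H-\Gamma_2$ or $4H-\Gamma_1-\Gamma_2$. So $H,\Gamma_1,\Gamma_2$ generate $\NS(X)$. By Lemma~\ref{lem:systems}(d), $|H|$ embeds $X$ in $\PP^n$ as a complete intersection of the required kind. It remains to check that $\Gamma_1,\Gamma_2$ are classes of smooth rational curves, and that \eqref{eq:vanishing} holds for $C=\Gamma_1+\Gamma_2$.

In the first four rows $q(A-C)=-1,-2,-2,-2$. Both assertions then follow from Lemma~\ref{lem:systems}(b),(c).

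For $k=97$ we have $A-C=E$, which gives \eqref{eq:vanishing}. We claim that the quartic $X$ contains no line or conic. Let $R=(r,s,w)$ be a $(-2)$-curve, so that $r\ge1$ and $rs-97w^2=-1$. If $3r=7w$, then $(r,w)=(7,3)$ and $7s=872$, which is impossible. So \eqref{eq:identity} gives
\[
7r\,(H\cdot R)\ge2r^2-49+97>14r,
\]
as claimed. Every curve on $X$ thus has degree at least $3$. The effective classes $\Gamma_1,\Gamma_2$ have degrees $5$ and $4$, so they are classes of integral curves. Having square $-2$, these curves are smooth and rational.
\end{proof}

\end{document}
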